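\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Propn}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\FH}{\mathfrak H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{{\it Proof. }}
\newcommand{\epf}{\ \rule{1.5mm}{2mm}}
\begin{document}
\title{Existence and Rigidity of Quantum Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
The classical Ito formula comes with an existence theorem: an equation with Lipschitz coefficients can be solved on the probability space of the given Brownian motion. Vincent--Smith carried the formula over to regular quantum semimartingales \cite{V1} and then to a class of essentially self-adjoint ones \cite{V2}, with the aim of founding the theory of Brownian motion on operators in Fock space. This article is about the existence theorem. Its quantum form concerns the equation
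\begin{equation}\label{sde}
X^j_t=x_j+\int_0^t\Big(\sum_{k=1}^n\big(\sigma_{kj}(X)\,dA_k^\dag+\bar\sigma_{kj}(X)\,dA_k\big)+b_j(X)\,ds\Big),\qquad 1\le j\le d,
\end{equation}
in the Bose--Fock space $\FH$ over $L^2(\R_+;\C^n)$.

The complex $n\times d$ matrix $\sigma$ and the real vector $b$ will always have entries in $C_b^\infty=C_b^\infty(\R^d)$, the functions which are bounded together with all their derivatives. We always assume that
$$a=\sigma^*\sigma\quad\mbox{is real}.$$
This is what the quantum Ito product formula \cite{HP} requires for the $X^j$ to commute, and it is automatic when $d=1$. A {\it solution} of (\ref{sde}) is an adapted process of $d$-tuples $X_t$ of strongly commuting self-adjoint operators, with $t\mapsto f(X_t)$ strongly measurable for $f\in C_b^\infty$, such that the exponential domain $\CE$ is a core for each $X^j_t$ and (\ref{sde}) holds on $\CE$. The components of a solution are thus essentially self-adjoint quantum semimartingales.

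Picard iteration is not available, since estimates on exponential vectors do not pass through the functional calculus. (The position is different for Clifford noise, where there is a trace \cite{BSW}.) The usual substitute is due to Evans and Hudson. Put
$$Z_k=\sum_j\sigma_{kj}\partial_j,\qquad \bar Z_k=\sum_j\bar\sigma_{kj}\partial_j,\qquad L=\frac12\sum_{j,l}a_{jl}\partial_j\partial_l+\sum_jb_j\partial_j .$$
A {\it flow}, or quantum diffusion, from $x$ is an adapted strongly measurable family of unital $*$-homomorphisms $\pi_t:C_b^\infty\to\mathcal B(\FH)$ such that
\begin{equation}\label{flow}
\pi_t(f)=f(x)+\int_0^t\Big(\sum_k\big(\pi_s(Z_kf)\,dA^\dag_k+\pi_s(\bar Z_kf)\,dA_k\big)+\pi_s(Lf)\,ds\Big).
\end{equation}
We shall see that every solution gives a flow and that there is at most one flow. The difficulty is existence.

The maps $Z_k,\bar Z_k,L$ satisfy the algebraic structure relations which are necessary for a flow. Evans \cite{Ev} proved that these relations are sufficient when the structure maps are bounded. For unbounded maps there are existence theorems under conditions of analyticity, covariance or growth \cite{FS,SG,BW}. Das, Goswami and Sinha \cite{DGS} record that it is not known whether the algebraic relations alone suffice. If $\sigma$ is real then (\ref{sde}) is a classical equation driven by the Brownian motions $A_k+A_k^\dag$, and one might expect smooth complex coefficients to do no harm. In fact even
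\begin{equation}\label{ric}
dX=e^{iX}dA^\dag+e^{-iX}dA
\end{equation}
has no solution, and no flow, on any time interval.

Our objectives are to

(a) determine all solvable equations with analytic coefficients when $n=1$;

(b) find the obstruction to existence for general $n$ and $d$, and prove an existence theorem which goes beyond the classical equations;

(c) decide exactly when the equation is solvable from every starting point if $d=1$.

Let $Y$ be the classical diffusion with generator $L$ and $Y_0=x$. Our main theorem says that in multiplicity one, which is the setting of \cite{V2}, every quantum diffusion with analytic coefficients is classical.

\begin{Thm}\label{A}
Let $n=1$, let $d$ be arbitrary and let $\sigma$ and $b$ be real analytic. For each $x\in\R^d$ the following are equivalent.

{\rm(i)} There is a flow from $x$ on some interval $[0,T]$ with $T>0$.

{\rm(ii)} Equation {\rm(\ref{sde})} has a solution on $[0,\infty)$.

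{\rm(iii)} There is a non-random real Borel function $\vartheta$ such that, for each $t$, the vector $e^{-i\vartheta(t)}\sigma(Y_t)$ is almost surely real.

In this case the solution is that of the classical Ito equation
\begin{equation}\label{cl}
dY=\re\big(e^{-i\vartheta(t)}\sigma(Y)\big)\,dW^\vartheta+b(Y)\,dt,
\end{equation}
acting by multiplication in the Wiener space of the Brownian motion $W^\vartheta_t=\int_0^t(e^{i\vartheta}dA^\dag+e^{-i\vartheta}dA)$.
\end{Thm}

In higher multiplicity there are non-classical solutions. The obstruction is a quadratic vector field $Q(y,\cdot)$ in each cotangent space:
\begin{equation}\label{Q}
Q_j(y,\xi)=\im\ip{\sigma(y)\xi}{\partial_j\sigma(y)\xi},\qquad y,\xi\in\R^d .
\end{equation}
(Inner products are linear in the second variable.) A {\it conserved energy} is a smooth function $h(y,\xi)>0$, defined for $\xi\ne0$ and positively homogeneous of degree two in $\xi$, such that $Q\cdot\partial_\xi h=0$ and such that $h$, $1/h$ and all derivatives of $h$ are bounded on $\{|\xi|=1\}$. An {\it escape cone} for a vector field is a non-empty relatively closed cone in $\R^d\setminus\{0\}$ such that each forward orbit starting in the cone is unbounded and lies in the interior of the cone at all later times.

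\begin{Thm}\label{B}
Let $n$ and $d$ be arbitrary.

{\rm(i)} If there is a conserved energy then {\rm(\ref{sde})} has a unique solution on $[0,\infty)$ for every $x$.

{\rm(ii)} Let $a$ be positive definite on a connected open set containing $x$ and $y_*$. If $Q(y_*,\cdot)$ has an escape cone then there is neither a solution nor a flow from $x$ on any interval $[0,T]$ with $T>0$.
\end{Thm}

When $d=1$ we have $Q=\im\ip{\sigma}{\sigma'}\xi^2$. Either $\xi^2$ is a conserved energy, or at some point $a>0$ and a half-line is an escape cone. This gives (c).

\begin{Cor}\label{C}
Let $d=1$ and let $n$ be arbitrary. Equation {\rm(\ref{sde})} has a solution for every $x$ if and only if $\im\ip{\sigma}{\sigma'}\equiv0$.
\end{Cor}

The method is as follows. Equation (\ref{flow}) determines each chaos component of $\pi_t(f)$ applied to the vacuum, and these components must account for the whole norm. For classical equations this is the criterion of Veretennikov and Krylov \cite{VK}; see also Le Jan and Raimond \cite{LR}, where rough coefficients cause it to fail. Here the cause is different. As the order of the chaos increases, the spatial frequency of its kernel is transported by $\dot\xi=Q(y,\xi)$, and norm is lost when the frequency reaches infinity.

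The evolution of the kernels has Lindblad form. Loss of mass for such evolutions goes back to Davies \cite{Da}, and our estimate for Theorem \ref{B} (i) is of the type introduced by Chebotarev and Fagnola \cite{CF}. The field $Q$ corresponds to the friction term in the semiclassical analysis of Lindblad equations \cite{GZ}. Theorem \ref{A} has no ellipticity hypothesis, and $Q$ alone does not detect the obstruction. Its proof uses an anisotropic calculus fitted to a normal form from control theory \cite{Is}.

Section \ref{s2} passes from solutions to flows and Section \ref{s3} develops the chaos expansion, which is applied to (\ref{ric}) in Section \ref{s4}. The symbol calculation is in Section \ref{s5}. The two parts of Theorem \ref{B} are proved in Sections \ref{s6} and \ref{s7}, and Theorem \ref{A} in Section \ref{s8}. We end with examples and open problems.

\section{\label{s2}The Ito Formula for Solutions}
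Let $\FH_{t]}\subset\FH$ be the Fock space over $[0,t]$ and let $\CN$ be the number operator. Given $g\in L^2(\R_+;\C^n)$ write $\ve_t$ for the exponential vector $e(g1_{[0,t]})$.

We use the Ito integral of adapted vector processes in Fock space \cite{AM,Me}. An {\it Ito process} has the form
$$\psi_t=\psi_0+\sum_k\int_0^t\alpha_k\,d\chi^k+\int_0^t\beta\,ds,$$
where $\psi_0\in\C e(0)$, the measurable integrands belong to $\FH_{s]}$ at time $s$, and $\|\alpha_k\|^2$ and $\|\beta\|$ are integrable. For two such processes
\begin{equation}\label{prod}
\frac{d}{dt}\ip{\psi}{\psi'}=\sum_k\ip{\alpha_k}{\alpha'_k}+\ip{\beta}{\psi'}+\ip{\psi}{\beta'}.
\end{equation}
We have $d\ve=\sum_kg_k\ve\,d\chi^k$. For bounded integrands the relation $dM=\sum_k(G_k\,dA_k^\dag+F_k\,dA_k)+H\,dt$ is equivalent to
\begin{equation}\label{am}
d(M\ve)=\sum_k(g_kM+G_k)\ve\,d\chi^k+\Big(\sum_kg_kF_k+H\Big)\ve\,dt\qquad\mbox{for all }g.
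\end{equation}
The analytic vector hypothesis of \cite{V2} cannot be checked for an unknown process, so we prove directly the formula that we need.

\begin{Propn}\label{ito}
If $X$ solves {\rm(\ref{sde})} on $[0,T]$ then $\pi_t(f)=f(X_t)$ is a flow on $[0,T]$.
\end{Propn}
\pf Let $\mathcal A$ be the set of $f\in C_b^\infty$ such that, for every Ito process $\psi$,
\begin{equation}\label{rule}
d(f\psi)=\sum_k\big(f\alpha_k+(Z_kf)\psi\big)d\chi^k+\Big(f\beta+\sum_k(\bar Z_kf)\alpha_k+(Lf)\psi\Big)dt,
\end{equation}
all functions being evaluated at $X_t$. Taking $\psi=\ve$ and using (\ref{am}), it is enough to show that $\mathcal A=C_b^\infty$.

Fix $j$ and $z\notin\R$, and put $R=(X^j-z)^{-1}$, $G_k=\sigma_{kj}(X)$ and $H=b_j(X)$. The linear equation
$$d\eta=\sum_k\alpha_k'\,d\chi^k+\beta'dt,\qquad \alpha'_k=R(\alpha_k-G_k\eta),\qquad\beta'=R\Big(\beta-H\eta-\sum_kG_k^*\alpha_k'\Big)$$
has bounded adapted coefficients. By Picard iteration it has a solution with $\eta_0=R_0\psi_0$. Let $\mu=(X^j-\bar z)\ve$, so that $\ip{\mu}{Rv}=\ip{\ve}{v}$ for all $v$. By (\ref{prod}) and (\ref{am}),
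\begin{align*}
\frac{d}{dt}\ip{\mu}{\eta}&=\sum_k\ip{g_k\mu+G_k\ve}{\alpha_k'}+\Big\langle\Big(\sum_kg_kG_k^*+H\Big)\ve,\eta\Big\rangle+\ip{\mu}{\beta'}\\
&=\sum_k\bar g_k\ip{\ve}{\alpha_k}+\ip{\ve}{\beta}=\frac{d}{dt}\ip{\ve}{\psi}.
\end{align*}
Hence $\ip{\mu_t}{\eta_t}=\ip{\mu_t}{R_t\psi_t}$. As $\CE$ is a core, the vectors $\mu_t$ are total in $\FH_{t]}$, and so $\eta=R\psi$. The equation for $\eta$ is now (\ref{rule}) for $f(y)=(y_j-z)^{-1}$.

Since $L(f_1f_2)=f_1Lf_2+f_2Lf_1+\sum_k(\bar Z_kf_1)(Z_kf_2)$, two applications of (\ref{rule}) show that $\mathcal A$ is an algebra. It is closed under bounded pointwise convergence of the derivatives of order at most two. It therefore contains $e^{ipy_j}=\lim_m(1-ipy_j/m)^{-m}$, then $C_c^\infty$ by Fourier inversion, and then $C_b^\infty$ by truncation.\epf

\section{\label{s3}Chaos Expansions}
Put $V_k=\re Z_k$ and $V_{n+k}=\im Z_k$. Because $a$ is real, $V_0=L-\frac12\sum_{l=1}^{2n}V_l^2$ is a real vector field. We may realise $Y$ by the Stratonovich equation
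\begin{equation}\label{strat}
dY=\sum_{l=1}^{2n}V_l(Y)\circ dW^l+V_0(Y)\,dt .
\end{equation}
A {\it driver} for a realisation of $Y$ is a family of continuous complex martingales $N^1,\ldots,N^n$ with
$$d\ip{\bar N^k}{N^l}=\delta_{kl}\,dt,\qquad dY^j=\sum_k\sigma_{kj}(Y)\,dN^k+b_j(Y)\,dt,$$
where the bracket of martingales is bilinear. Since $Y$ is real it follows that $d\ip{N^k}{Y^j}=\bar\sigma_{kj}(Y)\,dt$.

The realisation (\ref{strat}) has a driver. Indeed the real $2n\times d$ matrix $\tilde\sigma$ with blocks $\re\sigma$ and $\im\sigma$ satisfies $\tilde\sigma^*\tilde\sigma=\sigma^*\sigma$. So there is a Borel family of isometries $U(y):\C^n\to\C^{2n}$ with $U\sigma=\tilde\sigma$, and we take $dN^k=\sum_lU_{lk}(Y)\,dW^l$.

The iterated integrals of a driver define an isometry $J$ of $\FH$ into $L^2(\mathbb P)$ which turns $d\chi^k$ into $dN^k$. The random variable $J\ve_t$ is the stochastic exponential of $\sum_k\int g_k\,dN^k$ and has moments of all orders.

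Let $g$ be continuous and put
$$Z_k^g(s)=Z_k+g_k(s),\qquad L^g(s)=L+\sum_kg_k(s)\bar Z_k,$$
$$P_{s,t}f(y)=\E\Big[f(Y_t)\exp\Big(\sum_k\int_s^tg_k\,(dW^k-i\,dW^{n+k})\Big)\,\Big|\,Y_s=y\Big].$$
The increments of $Y$, and its derivatives with respect to the starting point, have moments bounded uniformly in that point \cite[Chapter V]{IW}. Therefore $P_{s,t}$ preserves both $C_b^\infty$ and Schwartz space, and $\partial_sP_{s,t}f=-L^g(s)P_{s,t}f$ in either space.

Fix $f\in C_b^\infty$ and $t>0$. Let $\Delta_m(s)$ be the set of $\omega=(s_1,k_1,\ldots,s_m,k_m)$ with $s<s_1<\cdots<s_m<t$, carrying Lebesgue measure in the times and counting measure in the indices. Define
$$u_s(\omega)=P_{s,s_1}Z^g_{k_1}(s_1)P_{s_1,s_2}\cdots Z^g_{k_m}(s_m)P_{s_m,t}f .$$
For $m=0$ this means $P_{s,t}f$.

\begin{Lemma}\label{exp}
Let $\Psi_s(u)$ be either $\pi_s(u)\ve_s$, where $\pi$ is a flow from $x$, or $u(Y_s)J\ve_s$. Let $I_l$ be the $l$-fold iterated integral with respect to $\chi$ or $N$ respectively. Then
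$$\Psi_t(f)=\sum_{l=0}^mI_l\big(u_0(\cdot)(x)\big)+\mathcal R_m,$$
where $\mathcal R_m$ is orthogonal to all iterated integrals of order at most $m$ and
\begin{equation}\label{rem}
\|\mathcal R_m\|^2=\int_0^t\int_{\Delta_m(s)}\sum_k\big\|\Psi_s\big(Z^g_k(s)u_s(\omega)\big)\big\|^2d\omega\,ds .
\end{equation}
\end{Lemma}
\pf In the first case (\ref{flow}) and (\ref{am}) give
\begin{equation}\label{psi}
d\Psi_s(u)=\sum_k\Psi_s(Z^g_k(s)u)\,d\chi^k+\Psi_s(L^g(s)u)\,ds .
\end{equation}
In the second the classical Ito formula gives the same equation with $N$ for $\chi$. In both cases $\|\Psi_s(u)\|\le\|u\|_\infty\|\ve_s\|$. By Fubini's theorem (\ref{psi}) extends to $u$ depending continuously differentiably on $s$, with the extra term $\Psi_s(\partial_su)\,ds$. Taking $u=P_{s,t}f$,
$$\Psi_t(f)=P_{0,t}f(x)+\sum_k\int_0^t\Psi_s\big(Z_k^g(s)P_{s,t}f\big)\,d\chi^k .$$
Substitute this formula into its own integrand $m$ times. The remainder is an $(m+1)$-fold Ito integral, and both assertions about it follow from the Ito isometry.\epf

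For a continuous Hermitian form $K$, with $K[u]=K[u,u]$, define
$$\rho_m(\tau;K)=\int_{\Delta_m(t-\tau)}K[u_{t-\tau}(\omega)]\,d\omega,$$
$$(\CJ^gK)[u]=\sum_kK[Z_k^gu],\qquad(\CL^gK)[u]=2\re K[u,L^gu]+(\CJ^gK)[u],$$
where $g$ is evaluated at $t-\tau$. Differentiating the integrand and the lower limit of $s_1$ gives
\begin{equation}\label{bal}
\frac{d}{d\tau}\rho_m(\tau;K)=\rho_m(\tau;\CL^gK)-\rho_m(\tau;\CJ^gK)+\rho_{m-1}(\tau;\CJ^gK).
\end{equation}
Here $\rho_{-1}=0$, $\rho_0(0;K)=K[f]$, and $\rho_m(0;K)=0$ for $m\ge1$.

When $g=0$ we drop the superscript, and $\rho_m$ does not depend on $t$. In this case let $\nu_m(\tau,y)$ and $\varphi_m(\tau,y)$ be the values of $\rho_m(\tau;K)$ for $K[u]=|u(y)|^2$ and for $K[u]=\sum_k|Z_ku(y)|^2$. We call $\varphi_m$ the {\it flux} out of the $m$th chaos. Lemma \ref{exp}, for the diffusion started at $y$, gives the Bessel inequality
\begin{equation}\label{bes}
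\sum_m\nu_m(\tau,y)\le\|f\|_\infty^2 .
\end{equation}
Let $\Gamma_T=\int_0^T\mathbb P(Y_s\in\cdot)\,ds$ be the occupation measure of $Y$.

\begin{Propn}\label{crit}
{\rm(i)} On any interval there is at most one flow from $x$, and hence at most one solution.

{\rm(ii)} If there is a flow from $x$ on $[0,2T]$ then, for every $f\in C_b^\infty$,
$$\lim_{m\to\infty}\int_0^T\!\!\int\varphi_m(\tau,y)\,\Gamma_T(dy)\,d\tau=0 .$$

{\rm(iii)} Suppose that, for some driver and all $t\le T$, the space $J\FH_{t]}$ is invariant under multiplication by $f(Y_t)$, $f\in C_c^\infty$. Let $X_t$ be the ampliation of the tuple $J^*Y_tJ$ in $\FH_{t]}$. Then $f(X_t)$ defines a flow on $[0,T]$, and $X$ is a solution provided that $\CE$ is a core for each $X^j_t$.
\end{Propn}
\pf (i) Lemma \ref{exp} determines every chaos component of $\pi_t(f)\ve_t$, and the $\ve_t$ with $g$ continuous are total in $\FH_{t]}$.

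(ii) Take $g=0$. By multiplicativity and the term of order zero in Lemma \ref{exp},
$$\|\pi_s(u)e(0)\|^2=\ip{e(0)}{\pi_s(|u|^2)e(0)}=\E|u(Y_s)|^2 .$$
So (\ref{rem}) equals $\int_0^t\E\varphi_m(t-s,Y_s)\,ds$. But $\mathcal R_m$ is the tail of the chaos expansion of a vector in $\FH$, so this quantity is at most $\|f\|^2_\infty$ and tends to zero. Integrate over $t\in[0,2T]$.

(iii) The space $J\FH_{t]}$ reduces the spectral measure of $Y_t$, so $X_t$ is a strongly commuting self-adjoint tuple. Its domain contains $\CE$ because $Y^j_tJ\ve_t\in L^2$. Write (\ref{psi}) for $u(Y_s)J\ve_s$, with any $g\in L^2$ and with $u\in C_b^\infty$ or $u(y)=y_j$. The integrands lie in $J\FH_{s]}$, so the equation can be pulled back by $J$. By (\ref{am}) the results are (\ref{flow}) and (\ref{sde}).\epf

\section{\label{s4}A Riccati Equation}
For (\ref{ric}) the expansion can be summed. Here $Z=e^{iy}\partial$ and $L=\frac12\partial^2$. A flow would give a unitary process $U=\pi(e^{iy})$ with
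$$dU=iU^2dA^\dag+i\,dA-\tfrac12U\,dt .$$
Take $g=0$ and $f(y)=e^{iy}$. Since $Ze^{ily}=il\,e^{i(l+1)y}$ and $P_{s,t}e^{ily}=e^{-l^2(t-s)/2}e^{ily}$, the number $\nu_m(t,x)$ is the probability that a pure birth process, started at $1$ and with rates $l^2$, is in state $m+1$ at time $t$. This process explodes at a time $\zeta$ which is a sum of independent exponential variables of means $l^{-2}$. We should therefore have
$$1=\|U_te(0)\|^2=\mathbb P(\zeta>t)=1-\sum_{l\in\mathbb Z}(-1)^le^{-l^2t},$$
which is false for every $t>0$. The defect vanishes to infinite order at $t=0$, so no expansion in powers of $t$ reveals it. The calculation is unchanged in the presence of an initial space, because the operators $\pi_0(e^{ily})$ are unitary.

{\it Remark.} The compressions $J^*f(Y_t)J$, with $x$ ranging over the circle, form a completely positive solution of (\ref{flow}) which is not multiplicative. This conflicts with the sufficient condition for multiplicativity stated in \cite[\S3]{DGS}, under the hypotheses A(1)--A(3) and A(4)$'$ of the arXiv version. The argument there rests on the last lemma of \cite[\S2]{DGS}, which asserts that $(A+T)D$ is total in a Banach space whenever $D$ and $AD$ are total and $\|Tv\|<\|Av\|$ on $D$. That lemma is incorrect. In $\ell^1$ let $D$ be the standard basis, $A=I$ and $Te_m=-(1+m^{-2})^{-1}e_{m+1}$. The bounded functional $e_m\mapsto\prod_{l<m}(1+l^{-2})$ annihilates $(A+T)D$.

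\section{\label{s5}Symbols}
In general the birth process has to be replaced by a symbolic calculation. We work in $\R^e$ and identify operators with their forms in $L^2(\R^e)$. Since $\sum_kZ_k^*Z_k=-\sum_{j,l}\partial_ja_{jl}\partial_l$, we have $L=-\frac12\sum_kZ_k^*Z_k+B$ for a real vector field $B$. Consequently
\begin{equation}\label{lind}
\CL K=\CL_0K+B^*K+KB,\qquad \CL_0K=\frac12\sum_k\big(Z_k^*[K,Z_k]+[Z_k^*,K]Z_k\big).
\end{equation}
Assign positive integer {\it weights} $w_j$ to the dual variables $\xi_j$ and let $w=\min w_j$. From now on homogeneity and cones refer to the dilations $\delta_s\xi=(s^{w_j}\xi_j)_j$. Let $r(\xi)>0$ be smooth and homogeneous of degree one for $\xi\neq0$, and let $\lambda(\xi)\ge1$ be smooth and equal to $r$ outside a compact set. Let $S^\mu$ be the class of symbols with
$$|\partial_y^\alpha\partial_\xi^\beta p(y,\xi)|\le C_{\alpha\beta}\lambda(\xi)^{\mu-w|\beta|},$$
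and let $\Op$ denote Weyl quantisation. The function $\lambda^w$ is Lipschitz, so the metric $|dy|^2+\lambda^{-2w}|d\xi|^2$ is slowly varying and temperate. We may therefore use the following results \cite[Theorems 18.5.4, 18.6.3, 18.6.7]{H3}, each of which holds uniformly on bounded sets of symbols.

(W1) If $p\in S^\mu$ and $q\in S^{\mu'}$ then $\Op(p)\Op(q)$ has symbol $pq-\frac i2\{p,q\}$ modulo $S^{\mu+\mu'-2w}$, where $\{p,q\}=\partial_\xi p\cdot\partial_yq-\partial_yp\cdot\partial_\xi q$.

(W2) Operators with symbols in $S^0$ are bounded.

(W3) If $0\le p\in S^w$ then $\Op(p)\ge-C$.

Call a vector field {\it light} if it involves only those $\partial_j$ for which $w_j=w$.

\begin{Lemma}\label{sym}
Suppose that the $Z_k$ are light and that $B_1$ is real and light, all with coefficients in $C_b^\infty$. If $p\in S^\mu$ is real then
$$\CL_0\Op(p)-\Op(Q\cdot\partial_\xi p)\qquad\mbox{and}\qquad B_1^*\Op(p)+\Op(p)B_1$$
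have symbols in $S^\mu$, uniformly for $p$ in bounded sets.
\end{Lemma}
\pf Modulo $S^0$ the symbol of $Z_k$ is $iz_k$, where $z_k=(\sigma\xi)_k\in S^w$. By (W1) the symbol of $Z_k^*[\Op(p),Z_k]$ is $-i\bar z_k\{p,z_k\}$ modulo $S^\mu$. The other term of $\CL_0$ is the adjoint of this one. Hence, modulo $S^\mu$, the symbol of $\CL_0\Op(p)$ is
$$\sum_k\im\big(\bar z_k\{p,z_k\}\big)=Q\cdot\partial_\xi p-\sum_{j,l}(\im a_{lj})\,\xi_l\,\partial_{y_j}p=Q\cdot\partial_\xi p .$$
The second operator is $[\Op(p),B_1]-(\operatorname{div}B_1)\Op(p)$, and (W1) applies again.\epf

\section{\label{s6}Conservation of Energy}
{\it Proof of Theorem \ref{B} (i).} Take all weights equal to one. For $\mu=0,1,\ldots$ choose a real $p_\mu\in S^{2\mu}$ equal to $h^\mu$ for $|\xi|\ge1$. By G\aa rding's inequality there is a constant $C_\mu$ such that the form of $K_\mu=\Op(p_\mu)+C_\mu$ is equivalent to the square of the Sobolev norm of order $\mu$.

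Fix $f\in C_c^\infty$, $t>0$ and a continuous $g$. Multiplying out gives
$$\CL^gK=\CL K+B_g^*K+KB_g+|g|^2K,\qquad B_g=\sum_k(g_k\bar Z_k+\bar g_kZ_k),$$
and $B_g$ is real. Now $Q\cdot\partial_\xi p_\mu=0$ for $|\xi|\ge1$. By (\ref{lind}) and Lemma \ref{sym} the symbol of $\CL^gK_\mu$ is therefore in $S^{2\mu}$. Thus, uniformly on $[0,t]$,
$$\CL^gK_\mu\le CK_\mu,\qquad 0\le\CJ^gK_\mu\le CK_{\mu+1}.$$
For $\alpha=0,1,\ldots$ put $\Sigma^{\alpha,\mu}(\tau)=\sum_{l\le m}(l+1)^\alpha\rho_l(\tau;K_\mu)$. By (\ref{bal}),
\begin{align*}
\frac{d}{d\tau}\Sigma^{\alpha,\mu}&\le\sum_{l\le m}(l+1)^\alpha\rho_l(\tau;\CL^gK_\mu)+\sum_{l\le m}\big((l+2)^\alpha-(l+1)^\alpha\big)\rho_l(\tau;\CJ^gK_\mu)\\
&\le C\Sigma^{\alpha,\mu}+C\Sigma^{\alpha-1,\mu+1},
\end{align*}
where the last term is absent if $\alpha=0$. The constants do not depend on $m$. Gronwall's lemma and induction on $\alpha$ give
\begin{equation}\label{mom}
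\sup_{\tau\le t}\sum_{l=0}^\infty(l+1)^\alpha\rho_l(\tau;K_\mu)<\infty\qquad\mbox{for all }\alpha,\mu .
\end{equation}
Choose a driver and apply Lemma \ref{exp} to $f(Y_t)J\ve_t$. If $\mu>1+d/2$ then Sobolev's inequality bounds (\ref{rem}) by $C\int_0^t\rho_m(\tau;K_\mu)\,d\tau$, which tends to zero by (\ref{mom}). Hence $f(Y_t)J\ve_t\in J\FH_{t]}$, and Proposition \ref{crit} (iii) provides a process $X$. Moreover (\ref{mom}), with $\alpha=4$, shows that $f(X_t)\ve_t$ is in the domain of $\CN^2$.

It remains to check the core condition. Applying the classical Ito formula to the $q$th power of the modulus gives, for $q\ge2$,
$$\Big\|\sum_k\int_0^t\phi_k\,dN^k\Big\|_q^2\le(q-1)\sum_k\int_0^t\|\phi_k\|_q^2\,ds .$$
It follows that $\|Y^j_t\|_q\le C\sqrt q$, and that $\|J\psi\|_q\le(q-1)^{m/2}\|\psi\|$ for $\psi$ in the $m$th chaos of $\FH_{t]}$. If $m\ge1$, H\"older's inequality with exponents $4m+2$ and $2+1/m$ yields $\|Y_t^jJ\psi\|_2\le C\sqrt m\|\psi\|$. Summing over the chaoses,
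$$\|X^j_t\psi\|\le C\|(\CN+1)^2\psi\|,\qquad\psi\in\FH_{t]}\cap\mathcal D(\CN^2).$$
The exponential vectors span a core for $\CN^2$. So the closure of $X^j_t|_{\CE}$ is defined on all the vectors $f(X_t)\ve_t$ above. These span a core for $X^j_t$ in $\FH_{t]}$, since each $f(X_t)$ is bounded into the graph norm and $f$ may increase to $1$. Thus $X$ is a solution, and it is unique by Proposition \ref{crit} (i).\epf

\section{\label{s7}Escape to Infinity}
Let $M$ be an embedded submanifold of $\R^d$ to which $V_0,\ldots,V_{2n}$ are tangent. Then $Z_k$ and $L$ act on functions on $M$. In any chart of $M$ we may form $Q$ and $B$ as in (\ref{Q}) and Section \ref{s5}. A chart, with a choice of weights, is {\it graded} if

(G1) the $Z_k$ are light;

(G2) $Q_j=0$ unless $w_j=2w-1$;

(G3) $B=B_0+B_1$, where $B_1$ is light and $B_0=\sum c_{lj}y_j\partial_l$, with real constants $c_{lj}$ which vanish unless $w_l=w_j+1$.

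In a graded chart define the {\it frequency field}
$$F_j(y,\xi)=Q_j(y,\xi)+\sum_lc_{lj}\xi_l .$$
Each $F_j$ is homogeneous of degree $w_j+1$. With all weights one and $B_0=0$, every chart is graded and $F=Q$.

\begin{Lemma}\label{cone}
Suppose $F(y_*,\cdot)$ has an escape cone. Then there are $\epsilon>0$ and smooth functions $\gamma$ and $\varrho>0$ of $\xi\neq0$, homogeneous of degrees zero and one, such that $\gamma$ takes the value $3$ and, for all $y$ near $y_*$,
$$F\cdot\partial_\xi\gamma\ge0\ \mbox{ where }\tfrac43\le\gamma\le\tfrac53,\qquad F\cdot\partial_\xi\varrho\ge\epsilon\varrho^2\ \mbox{ where }\gamma\ge\tfrac43 .$$
\end{Lemma}
\pf Let $\mathcal C$ be the cone. The flow $\Phi_t$ of $F(y_*,\cdot)/r$ commutes with the dilations and is complete, since $\log r$ has bounded derivative along it. It maps $\mathcal C$ into its interior for $t>0$. Choose a smooth $\gamma_0$ of degree zero, with values in $[0,1]$, which vanishes outside $\mathcal C$ and equals $1$ on $\Phi_1\mathcal C$. Put
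$$\gamma=\int_0^3\gamma_0\circ\Phi_{-t}\,dt .$$
Then $\gamma=0$ outside $\mathcal C$ and $\gamma=3$ on $\Phi_4\mathcal C$. The derivative of $\gamma$ along $\Phi$ is $\gamma_0-\gamma_0\circ\Phi_{-3}$. If $\gamma(\xi)>1$ then $\xi\in\Phi_1\mathcal C$, so $\gamma_0(\xi)=1$. If $\gamma(\xi)<2$ then $\Phi_{-3}\xi\notin\mathcal C$. The derivative is therefore $1$ where $1<\gamma<2$.

Orbits in $\mathcal C$ are unbounded and $\mathcal C\cap\{r=1\}$ is compact. So $r$ doubles within a uniformly bounded time along every such orbit. By iteration there is $t_1>0$ with $r\circ\Phi_{t_1}\ge2r$ on $\mathcal C$. Define
$$\log\varrho=\frac1{t_1}\int_0^{t_1}\log r\circ\Phi_t\,dt .$$
Its derivative along $\Phi$ is at least $t_1^{-1}\log2$ on $\mathcal C$. For small $\epsilon$ both inequalities now hold strictly at $y_*$. They persist near $y_*$ by compactness and homogeneity.\epf

\begin{Thm}\label{no}
Suppose that, in a graded chart of $M$, the field $F(y_*,\cdot)$ has an escape cone. Suppose also that $\Gamma_T$ dominates a positive multiple of the Lebesgue measure of the chart near $y_*$. Then there is no flow from $x$ on $[0,2T]$.
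\end{Thm}
\pf Let $O$ be a relatively compact neighbourhood of $y_*$ in the chart on which this domination and the inequalities of Lemma \ref{cone} hold. Let $\psi\in C_c^\infty(O)$ be real and non-zero. We construct a bounded form which the equation forces to grow at an arbitrarily high rate.

Step 1. Let $\kappa$ be smooth and non-decreasing, equal to $0$ below $\frac43$ and to $1$ above $\frac53$. Let $\ell(s)=e^{-1/(s-1)}$ for $s>1$ and $\ell(s)=0$ otherwise, so that $s^2\ell'(s)\ge\ell(s)$. For $R\ge1$ put
$$p_R(\xi)=\kappa(\gamma(\xi))\,\ell(\varrho(\xi)/R).$$
By Lemma \ref{cone},
\begin{equation}\label{grow}
F\cdot\partial_\xi p_R\ge\epsilon R\,p_R\qquad\mbox{for }y\in O .
\end{equation}
We have $p_R=p_1\circ\delta_{1/R}$, and $p_R$ vanishes where $\varrho\le R$. Hence $|\partial^\beta p_R|\le C_\beta\lambda^{-\sum w_j\beta_j}$ uniformly in $R$. It follows that $p_R$ is bounded in $S^0$, while $Rp_R$ and $\psi^2F\cdot\partial_\xi p_R$ are bounded in $S^1$.

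Step 2. Let $K_R=\psi\,p_R(D)\,\psi$, where $D=-i\partial$. By restriction to $M$ this is a form on $C_b^\infty(\R^d)$. We claim that, with $C$ independent of $R$,
\begin{equation}\label{key}
0\le K_R[u]\le C\int_O|u|^2,\qquad(\CL K_R)[u]\ge\epsilon R\,K_R[u]-C\int_O|u|^2 .
\end{equation}
The first assertion is clear. In the second only the values of $u$ and of the coefficients near the support of $\psi$ matter. So we may multiply $u$, $Z_k$ and $B_1$ by a real cut-off function and work in $L^2(\R^e)$, where $e=\dim M$.

The symbol of $K_R$ is $\psi^2p_R$ modulo $S^{-w}$, and $Q\cdot\partial_\xi$ maps $S^{-w}$ into $S^0$. By Lemma \ref{sym} and (W2), the terms of (\ref{lind}) containing $\CL_0$ and $B_1$ equal $\Op(\psi^2Q\cdot\partial_\xi p_R)$ up to a uniformly bounded operator. Further $B_0^*=-B_0$, the commutator $[\psi,B_0]$ is bounded, and
$$[p_R(D),B_0]=\Big(\sum c_{lj}\xi_l\,\partial_{\xi_j}p_R\Big)(D).$$
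For $q(\xi)$ bounded in $S^1$ the operator $\psi q(D)\psi-\Op(\psi^2q)$ is uniformly bounded, by (W1) and (W2). Altogether $\CL K_R-\epsilon RK_R$ differs by a uniformly bounded operator from
$$\Op\big(\psi^2(F\cdot\partial_\xi p_R-\epsilon Rp_R)\big).$$
This symbol is non-negative by (\ref{grow}) and is bounded in $S^1\subset S^w$. Now (W3) gives (\ref{key}).

Step 3. Take $\xi_*$ with $\gamma(\xi_*)=3$ and let $\eta=\delta_s\xi_*$. For fixed $R$ and $\xi$ we have $p_R(\eta+\xi)\to1$ as $s\to\infty$, so $K_R[e^{i\eta\cdot y}]\to\|\psi\|_2^2$. For each $R$ there is therefore an $f\in C_c^\infty(\R^d)$ with $|f|\le1$ and $K_R[f]\ge\frac12\|\psi\|_2^2$.

For this $f$, and $g=0$, put $\Sigma(\tau)=\sum_{l\le m}\rho_l(\tau;K_R)$. Summing (\ref{bal}) and using (\ref{bes}) and (\ref{key}),
$$\Sigma(T)\le C|O|,\qquad\Sigma'(\tau)\ge\epsilon R\,\Sigma(\tau)-C|O|-C\int_O\varphi_m(\tau,y)\,dy .$$
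Multiply by $e^{-\epsilon R\tau}$ and integrate. Since $\Sigma(0)=K_R[f]$,
$$C\int_0^T\!\!\int_O\varphi_m(\tau,y)\,dy\,d\tau\ge\frac12\|\psi\|_2^2-C|O|\Big(\frac1{\epsilon R}+e^{-\epsilon RT}\Big).$$
Fix $R$ so large that the right hand side is positive. This lower bound does not depend on $m$, so Proposition \ref{crit} (ii) excludes a flow.\epf

{\it Proof of Theorem \ref{B} (ii).} Take $M=\R^d$ with all weights one. Choose a bounded smooth domain containing $x$ and $y_*$, on whose closure $a$ is positive definite. The diffusion killed on leaving this domain has a continuous, strictly positive transition density. Hence Theorem \ref{no} applies for every $T>0$. Solutions are excluded by Proposition \ref{ito}.\epf

\section{\label{s8}Multiplicity One}
Let $n=1$ and let the coefficients be real analytic. The reality of $a$ now means that each $\sigma(y)$ is a complex multiple of a real vector. Near any point where $\sigma\ne0$ we can write
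$$Z=e^{i\theta}V,\qquad V_1=\cos\theta\,V,\qquad V_2=\sin\theta\,V,$$
with a real analytic {\it phase} $\theta$ and a real analytic vector field $V$. The noise may act on the phase directly, or only after several integrations in time. The next lemma covers both cases.

\begin{Lemma}\label{chain}
Let $M$ be as in Section \ref{s7} and let $Z=e^{i\theta}V$ on an open subset $O$ of $M$. If $VL^m\theta$ is not identically zero on $O$ for some $m\ge0$, then there is a graded chart about some $y_*\in O$ in which $F(y_*,\cdot)$ has an escape cone.
\end{Lemma}
\pf Take the least such $m$, put $y_j=L^j\theta$, and choose $y_*$ with $(Vy_m)(y_*)\ne0$. For $j<m$ we have $V_1y_j=V_2y_j=0$ on $O$, and so $y_{j+1}=V_0y_j$.

As in the construction of the normal form in \cite[Chapter 4]{Is}, let $U_l=(\operatorname{ad}V_0)^lV$. For $j<m$ we have $U_{l+1}y_j=V_0U_ly_j-U_ly_{j+1}$. By induction $U_ly_j=0$ if $l+j<m$, and $U_ly_j=(-1)^lVy_m$ if $l+j=m$. Hence $dy_0,\ldots,dy_m$ are independent at $y_*$. Complete these functions to a chart $(y_0,\ldots,y_m,z)$. After subtracting multiples of $y_m$ from the components of $z$ we may assume that $(Vz)(y_*)=0$.

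Let $\xi=(\eta_0,\ldots,\eta_m,\zeta)$ be the dual variables. Give $\eta_j$ the weight $w_j=2m+1-j$, and give the components of $\zeta$ the weight $w=m+1$. Then (G1) holds because $Vy_j=0$ for $j<m$. Since $\theta=y_0$, the only non-zero component of $Q$ is $Q_0=(V\cdot\xi)^2$, which gives (G2). For $j<m$ we have $Zy_j=0$ and so $By_j=Ly_j=y_{j+1}$. This gives (G3) with $B_0=\sum_{j<m}y_{j+1}\partial_{y_j}$.

At $y_*$ the frequency field is
$$\dot\eta_0=c\,\eta_m^2,\qquad\dot\eta_j=\eta_{j-1}\quad(1\le j\le m),\qquad\dot\zeta=0,$$
where $c=(Vy_m)(y_*)^2>0$. Consider the cone
$$\Big\{\xi\ne0:\ \eta_0,\ldots,\eta_m\ge0,\quad|\zeta|^{1/w}\le\sum_j\eta_j^{1/w_j}\Big\}.$$
On an orbit starting there all the $\eta_j$ are non-decreasing and one of them is positive. Positivity passes round the cycle of equations, so at later times they are all positive and strictly increasing. The orbit thus enters the interior at once. It is unbounded because $\dot\eta_0$ is positive and increasing.\epf

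{\it Proof of Theorem \ref{A}.} That (ii) implies (i) is Proposition \ref{ito}.

(iii)$\Rightarrow$(ii). In (\ref{strat}) put $dW^\vartheta=\cos\vartheta\,dW^1+\sin\vartheta\,dW^2$. Then $Y$ solves (\ref{cl}), and $dN=e^{-i\vartheta}dW^\vartheta$ defines a driver. By the Wiener--Ito theorem $J\FH_{t]}$ is the whole $L^2$ space of $W^\vartheta$ up to time $t$, and $J$ identifies $W^\vartheta$ with the operator process in the statement. The coefficients of (\ref{cl}) are Lipschitz, so $Y$ is adapted to $W^\vartheta$ and Proposition \ref{crit} (iii) applies. The core condition holds because $Y^j_t\in L^4$ and the exponential martingales are total in $L^4$.

(i)$\Rightarrow$(iii). Suppose there is a flow on $[0,2T]$. Adjoin time as an extra coordinate, with diffusion coefficient $0$ and drift $1$. Then $f\mapsto\pi_t(f(\cdot,t))$ is a flow for the enlarged system, for which we keep the same notation.

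Step 1. By Nagano's theorem \cite{Na} there is a connected analytic submanifold $M$ through $x$ whose tangent space at each point is spanned by the Lie algebra generated by $V_0,V_1,V_2$. Shrink $M$ so that it is embedded and the time coordinate is less than $T$ on it.

Equation (\ref{strat}) can be solved in $M$ up to a lifetime $T_M\in(0,T]$, and the solution agrees with $Y$. The measure $\Gamma=\E\int_0^{T_M}\delta_{Y_s}ds$ on $M$ satisfies $\Gamma\le\Gamma_T$, and $L^*\Gamma=-\delta_x$ by Ito's formula. H\"ormander's theorem \cite{H1} says that a sum of squares of vector fields, plus a first order term, is hypoelliptic when these fields and their brackets span the tangent space. Thus $\Gamma$ has a smooth density on $M\setminus\{x\}$. The density is not identically zero, since the time coordinate leaves $0$ at once. Hence $\Gamma_T$ dominates a positive multiple of Lebesgue measure on some non-empty coordinate neighbourhood $O\subset M$.

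Step 2. Let $\CI$ be the smallest space of vector fields containing $V_1,V_2$ and stable under brackets with $V_0,V_1,V_2$. We claim that
\begin{equation}\label{ph}
\im\sum_j\bar\sigma_j\,U\sigma_j=0\ \mbox{ on }M,\qquad U\in\CI .
\end{equation}
Where $\sigma\ne0$ the left hand side is $|\sigma|^2U\theta$. The claim is trivial if $\sigma$ vanishes on $M$. Otherwise, by analyticity, we can shrink $O$ so that $Z=e^{i\theta}V\ne0$ on $O$. By Lemma \ref{chain} and Theorem \ref{no}, the existence of the flow forces $VL^m\theta=0$ on $O$ for every $m$. Hence $V_1$ and $V_2$ annihilate all the functions $L^m\theta$, and $V_0L^m\theta=L^{m+1}\theta$. The vector fields annihilating all these functions are therefore stable under brackets with $V_0,V_1,V_2$, and so include $\CI$. This proves (\ref{ph}) on $O$, and on $M$ by analytic continuation.

Step 3. Fix a positive integer $p$. For $c=(c_1,\ldots,c_p)\in(\R^2)^p$ let $E(t,c)$ be the point reached from $x$ by following in turn the fields $V_0+c_{l1}V_1+c_{l2}V_2$, each for time $t/p$. The map $E$ is analytic on $\R\times\R^{2p}$, and takes values in $M$ when $(t,c)$ is small.

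The flow of each such field $V'$ preserves the subspaces $\CI(y)=\{U(y):U\in\CI\}$, as in \cite{SJ}. Indeed $s\mapsto((\exp sV')^*U)(y)$ is analytic and its derivatives at $0$ are $((\operatorname{ad}V')^lU)(y)\in\CI(y)$. By variation of constants, the derivatives of $E$ with respect to $c$ therefore lie in $\CI(E(t,c))$.

Fix a small $t$. Unless $\sigma(E(t,\cdot))$ vanishes identically, it is non-zero at some small $c$. Near that point its phase is a constant $\theta_0$, by (\ref{ph}). By analyticity $e^{-i\theta_0}\sigma(E(t,c))$ is then real for all $c$. In either case
\begin{equation}\label{two}
\im\big(\bar\sigma_j(E(t,c))\,\sigma_l(E(t,c'))\big)=0\qquad\mbox{for all }j,l,c,c' .
\end{equation}
By analyticity in $t$, this holds for every $t$.

Step 4. Put $c_l=(p/t)(W_{lt/p}-W_{(l-1)t/p})$. By the Wong--Zakai theorem \cite[Chapter VI, \S7]{IW}, $E(t,c)$ converges in probability to $Y_t$ as $p\to\infty$. If $Y'$ is an independent copy of $Y$, then (\ref{two}) shows that $\bar\sigma_j(Y_t)\sigma_l(Y'_t)$ is almost surely real. By Fubini's theorem there is a constant $\vartheta(t)$ such that $e^{-i\vartheta(t)}\sigma(Y_t)$ is almost surely real. It may be chosen Borel in $t$, since $\E\sum_j\sigma_j(Y_t)^2=e^{2i\vartheta(t)}\E|\sigma(Y_t)|^2$.\epf

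The theorem has a purely classical consequence.

\begin{Cor}
Let $dY=v(Y)\,dW+b(Y)\,dt$ with $Y_0=x$, where $W$ is a scalar Brownian motion. Let $v,b,\theta$ be real analytic with $v,b,e^{i\theta}$ in $C_b^\infty$, and let $T>0$. The iterated integrals of
$$N_t=\int_0^te^{-i\theta(Y_s)}\,dW_s$$
are total in the $L^2$ space of $W$ on $[0,T]$ if and only if $e^{2i\theta(Y_t)}$ is non-random for every $t$.
\end{Cor}
\pf The martingale $N$ is a driver for $(Y,W)$ with $\sigma=e^{i\theta}(v,1)$. If its iterated integrals are total then, taking conditional expectations, $J\FH_{t]}$ is the whole $L^2$ space up to time $t$ for each $t\le T$. Proposition \ref{crit} (iii) gives a flow and Theorem \ref{A} applies. Conversely, if $e^{2i\theta(Y_t)}$ is non-random then so is $\theta(Y_t)$, by continuity, and the Wiener--Ito theorem applies.\epf

\section{Examples}
1. {\it Ito's theorem characterises commutative noise.} For $c_1,\ldots,c_p\in\C^n$ let $W^j=\sum_k(c_{jk}A_k^\dag+\bar c_{jk}A_k)$. Then $[W^j_t,W^l_t]=2it\omega_{jl}$, where $\omega_{jl}=\im\ip{c_j}{c_l}$. Such families include the canonical pair of Brownian motions at any finite temperature. By Corollary \ref{C} the equation
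$$dX=\sum_j\alpha_j(X)\,dW^j+b(X)\,dt,$$
with real coefficients in $C_b^\infty$, is solvable from every point if and only if $\sum_{j,l}\omega_{jl}\alpha_j\alpha_l'\equiv0$. All such equations are solvable exactly when $\omega=0$.

2. {\it Every quadratic field occurs.} Choose $v_1,\ldots,v_n\in\R^d$ such that the forms $(v_k\cdot\xi)^2$ span the quadratic forms and have sum $|\xi|^2$. Let $b=0$ and $Z_k=e^{i\kappa_k\cdot y}\,v_k\cdot\nabla$. Then $Y$ is standard Brownian motion and $Q=\sum_k(v_k\cdot\xi)^2\kappa_k$. By choice of the $\kappa_k\in\R^d$ this is an arbitrary homogeneous quadratic field. Take, for instance,
$$Q=(c_1\xi_2\xi_3,\ c_2\xi_3\xi_1,\ c_3\xi_1\xi_2),\qquad c_1c_2c_3\ne0 .$$
If the $c_j$ are not all of one sign, as in Euler's equations for a rigid body, there is a conserved energy $\sum I_j\xi_j^2$ and (\ref{sde}) is solvable. Otherwise a diagonal change of variables makes each $c_j=1$. The three $\xi_j^2$ then have the same derivative, so $\{0<\max\xi_j\le2\min\xi_j\}$ is an escape cone and (\ref{sde}) has no solution.

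3. {\it Non-classical solutions.} If $X$ and $X'$ are solutions from $x$ and $x'$, then by (\ref{prod}) and (\ref{am})
$$\im\ip{X^j_te(0)}{X'^l_te(0)}=t\,\im\big(\sigma(x)^*\sigma(x')\big)_{jl}+o(t).$$
When the coefficient of $t$ is non-zero the two solutions do not commute, so they are not multiplication operators on a common probability space. This happens for some $x,x'$ whenever Theorem \ref{B} (i) applies with $Q\not\equiv0$. It also happens for $d=1$ and $\sigma=(e^{2iy},\sqrt2e^{-iy})$, where $Q=0$. Thus Theorem \ref{A} does not extend to $n=2$.

4. {\it Analyticity is needed in Theorem \ref{A}.} Let $\beta\in C_c^\infty(0,1)$ be real and non-zero, and take
$$\sigma(y)=(\beta(y_3),\ e^{iy_1}\beta(y_3-1),\ 0),\qquad b=(0,0,1),\qquad x=0 .$$
The equation is solved by integrating first over $[0,1]$ and then over $[1,2]$. On the second interval the phase $X^1_1$ is random, but it is no longer affected by the noise.

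\section{Further Problems}
When both $n$ and $d$ exceed one, Theorem \ref{B} does not decide every equation. The field $\dot\xi=\xi^2$ in $\C=\R^2$ has neither a conserved energy nor an escape cone.

{\it Problem 1. Find a necessary and sufficient condition on the coefficients for {\rm(\ref{sde})} to be solvable when $n,d\ge2$ and $a$ is positive definite.}

The condition of Corollary \ref{C} makes sense almost everywhere under Ito's own hypothesis.

{\it Problem 2. Does Corollary \ref{C} hold for Lipschitz coefficients?}

Equations for non-commuting unknowns include (\ref{ric}), so they too can have no unconditional existence theorem.

{\it Problem 3. What takes the place of $Q$ when the $X^j$ are not required to commute?}

\end{document}
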